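\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\D}{{\mathcal D}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\fr}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}
\title{Small maximal no-three-in-line sets in a grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(n)$ denote the smallest size of a subset of the $n\times n$ grid which has no three
collinear points and is maximal with this property. The problem of estimating $f(n)$ was raised by
Adena, Holton and Kelly~\cite{AHK} and by Gardner~\cite{Gard} in the 1970s. The best upper bound
in the literature for general~$n$ is the trivial bound~$2n$. We show that
$f(n)\le n^{1-\gamma/\ln\ln n}$ for every $\gamma<(\ln 2)/3$ and all large~$n$, and that maximal
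sets exist in every order of magnitude between this bound and~$n$. Our sets are made up of pieces of
parabolas. We also show that for constructions of this kind the bound is best possible up to the
value of~$\gamma$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}

A subset $S$ of the grid $[n]^2=\{1,\dots,n\}^2$ is a \emph{no-three-in-line set} if no straight
line contains three of its points. A \emph{secant} of~$S$ is a line through two points of~$S$.
We call $S$ \emph{maximal} if it is not contained in a larger no-three-in-line subset of~$[n]^2$,
i.e.~if every other grid point lies on a secant of~$S$. We write $f(n)$ for the smallest size of
a maximal no-three-in-line set in~$[n]^2$. So $f(n)$ is the worst possible outcome of the greedy
algorithm for Dudeney's no-three-in-line problem.

The function $f(n)$ was introduced by Adena, Holton and Kelly~\cite{AHK} in 1974, and
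Gardner~\cite{Gard} posed the problem of determining it in 1976. Since every column contains at
most two points of a no-three-in-line set, we have $f(n)\le 2n$. Aichholzer, Eppstein and
Hainzl~\cite{AEH}, who call $f(n)$ the independent geometric domination number, determined $f(n)$
for $n\le 12$ and gave the lower bound $f(n)=\Omega(n^{2/3})$. They pointed out that no general
upper bound better than~$2n$ was known. Our first result shows that maximal sets can be smaller
than~$n$ by a factor which exceeds every power of~$\ln n$.

\begin{thm}\label{thmmain}
For every $\eps>0$ there is an $n_0=n_0(\eps)$ such that if $n\ge n_0$ and
$$
n\cdot 2^{-(1/3-\eps)\ln n/\ln\ln n}\le m\le n,
$$
then $[n]^2$ contains a maximal no-three-in-line set $S^*$ with $10^{-9}m\le |S^*|\le m$.
\end{thm}

Note that $2^{\ln n/\ln\ln n}=n^{\ln 2/\ln\ln n}$. So the smallest admissible value of~$m$
gives the following bound.

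\begin{corollary}\label{cormain}
For every $\gamma<(\ln 2)/3=0.231\dots$ and all sufficiently large~$n$,
$$
f(n)\le n^{1-\gamma/\ln\ln n}.
$$
In particular, $f(n)=o(n/(\ln n)^{K})$ for every constant~$K$.
\end{corollary}

The secants which we use to cover the grid are all chords of parabolas. Our second result limits
what such chords can achieve.

\begin{thm}\label{thmpar}
There is a constant $K$ such that the following holds for all sufficiently large~$n$. If
$T\subseteq[n]^2$ lies on a parabola, then the secants of~$T$ together contain at most
$|T|\,n^{1+K/\ln\ln n}$ points of~$[n]^2$.
\end{thm}

Suppose that $S\subseteq [n]^2$ can be partitioned into pieces of parabolas in such a way that the
secants of the individual pieces cover at least half of the grid. This is the case for the set~$S$
constructed in the proof of Theorem~\ref{thmmain}. Then Theorem~\ref{thmpar} implies that
$|S|\ge n^{1-K/\ln\ln n}/2$. So a construction of this kind can improve Corollary~\ref{cormain}
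only in the value of~$\gamma$.

\subsection{Related results and open questions}

Much more is known about the largest no-three-in-line sets. Erd\H{o}s (see~\cite{Roth}) observed
that for a prime~$p$ the points $(x,x^2)$, reduced modulo~$p$, form such a set. Hall, Jackson,
Sudbery and Wild~\cite{HJSW} constructed sets of size $(3/2-o(1))n$, and very recently
Prellberg~\cite{Prel} gave a computer-assisted proof that the constant $3/2$ can be replaced
by~$1.505$.

If collinear triples are allowed, then the minimum problem is also well understood.
Alon~\cite{Alon} proved that the smallest subset of $[n]^2$ whose secants cover the grid has size
between $\Omega(n^{2/3})$ and $O(n^{2/3}\ln n)$. His lower bound applies to~$f(n)$ too, but his
upper bound does not. Gardner also asked about the variant in which only rows, columns and
diagonals count as lines. Cooper, Pikhurko, Schmitt and Warrington~\cite{CPSW} showed that in this
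variant every maximal set has at least $n-1$ points. So by Corollary~\ref{cormain} the answers to
Gardner's two questions have different orders of magnitude. Computer searches on small grids are
described in~\cite{AEH,ZZWK}.

We do not determine the order of magnitude of~$f(n)$. In particular, Theorem~\ref{thmpar} is not a
lower bound for~$f(n)$, and it remains open whether $f(n)=n^{1-o(1)}$. This would follow if the
secants of every no-three-in-line set $S\subseteq[n]^2$ covered at most $|S|\,n^{1+o(1)}$ grid
points.

Finally, the analogues of maximal no-three-in-line sets in finite projective planes are called
complete arcs. Kim and Vu~\cite{KV} proved that every plane of order~$q$ has a complete arc with at
most $\sqrt q(\ln q)^{O(1)}$ points, which is optimal up to the logarithmic factor. The grid behaves
differently because most of its secants contain very few grid points.

\subsection{Strategy of the proofs}

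A line whose slope is a reduced fraction with denominator~$q$ contains at most $1+n/q$ grid points.
So a small maximal set needs many secants whose slopes have small denominators. We obtain these
from the points $P(a)=(Qa,a^2)$, where $|a|$ is at most of order~$Q$. The chord through $P(a)$ and
$P(a')$ has slope $(a+a')/Q$, and so its denominator is $Q/\gcd(a+a',Q)$. If $Q$ is divisible by
the first $\omega$ primes, then this greatest common divisor is at least about $2^\omega$ on
average. This is the factor which we gain. (Integers with many divisors were used in a similar way
by Erd\H{o}s~\cite{Erd} to find lattice configurations with many unit distances.)

Such a parabola has few points in the grid, so we need many translates of it. Their secants have to
cover a typical grid point many times, while missing all the points of the other translates.
To arrange this, we fix a prime $p$ of order $n^{1/3}$ and use Erd\H{o}s' modular parabola on each of
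the three scales $1$, $p$ and~$p^2$. The real parabolas form the middle scale. We choose the three
parameter sets so that the slopes arising on different scales are different modulo~$p$. This
excludes all collinear triples, and it still does so if the points in each residue class modulo~$p$
are shifted by a common multiple of~$p$. (Putting several points into one residue class and
controlling the slopes between them is also a feature of the construction in~\cite{HJSW}.)

The resulting set $S$ lies in a family of at most $m/2$ reserved columns. We do not try to cover
these columns, since no extension of $S$ can have more than $m$ points in them. We cover everything
else by choosing the above shifts independently at random. For this we need that every other grid
point sees the residue classes of~$S$ in sufficiently many directions with small denominator.
This follows from Weil's bound for Kloosterman sums. Estimates of this type are a standard tool for
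proving that an arc in a finite plane is complete (see e.g.~\cite{Sz}).

To prove Theorem~\ref{thmpar}, we show that the directions of the chords of any parabola are
governed by the divisors of a single integer of size~$n^{O(1)}$.

\section{The construction for Theorem~\ref{thmmain}}\label{sec:constr}

We may assume that $\eps<1/3$. Throughout Sections~\ref{sec:constr} and~\ref{sec:cover}, $n$ is
sufficiently large in terms of~$\eps$, and all congruences are modulo the prime~$p$ chosen below.

\subsection{Choosing the parameters}\label{sec:par}
By Bertrand's postulate there is a prime~$p$ with $n^{1/3}/22\le p\le n^{1/3}/11$. Thus
\begin{equation}\label{eq:p}
1100p^3\le n\le 11000p^3.
\end{equation}
Put $h:=\lfloor mp/(500n)\rfloor$. Since $m=n^{1-o(1)}$, we have $h=p^{1-o(1)}$ and
\begin{equation}\label{eq:h}
\frac{mp}{501n}\le h\le \frac{mp}{500n}\le\frac{p}{500}.
\end{equation}
Let $\omega$ be the largest integer for which the product $R$ of the first $\omega$ primes
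satisfies $R\le p^{1-\eps}$. The prime number theorem gives
$$
\omega=(1-\eps+o(1))\frac{\ln p}{\ln\ln p}=\left(\frac{1-\eps}{3}+o(1)\right)\frac{\ln n}{\ln\ln n}.
$$
So our assumption on~$m$ implies that
\begin{equation}\label{eq:gain}
\frac{2^{\omega}m}{n}\ge 2^{(2\eps/3+o(1))\ln n/\ln\ln n}\ge(\ln n)^4.
\end{equation}
Let $Q$ be a multiple of~$R$ with
\begin{equation}\label{eq:Q}
2p<Q<3p.
\end{equation}
Note that $p$ does not divide~$Q$. Let $\D$ be the set of all positive divisors $d$ of~$R$ with
$d\le\sqrt R$. Pairing $d$ with $R/d$ shows that $|\D|=2^{\omega-1}$. Every $d\in\D$ satisfies
\begin{equation}\label{eq:hd}
h/d\ge h p^{-(1-\eps)/2}\ge p^{1/2+\eps/4}.
\end{equation}
Let $\varphi$ denote Euler's function. As the $i$th prime is at least $i+1$, every $d\in\D$ also
satisfies
\begin{equation}\label{eq:phi}
\frac{\varphi(d)}{d}\ge\prod_{i=1}^{\omega}\left(1-\frac1{i+1}\right)=\frac1{\omega+1}\ge\frac1{\ln n}.
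\end{equation}

\subsection{Constructing $h$ random blocks}\label{sec:blocks}
For $a\in\Z$ let
$$
P(a):=(Qa,a^2),
$$
and let $\bar P(a)$ be the point of $\{0,\dots,p-1\}^2$ which is congruent to~$P(a)$. So
$\bar P(a)$ is also defined for $a\in\F$. For $x\in\Z$ or $x\in\F$ we write $\fr{x}$ for the
fractional part of~$x/p$.

Let $\K$ be the set of all $k\in\{1,2,4,8,\dots\}$ with $k\le p/(100h)$. Then
$1\le|\K|\le\ln n$. Put $C:=\{1,\dots,h\}$, and for each $k\in\K$ put
$$
A_k:=\left\{a\in\F:\tfrac18\le\fr{ka}\le\tfrac38\right\}
\quad\text{and}\quad
B_k:=\left\{b\in\F:\tfrac1{50}\le\fr{kb}\le\tfrac1{10}\right\}.
$$
Multiplication by~$k$ permutes~$\F$, and so
\begin{equation}\label{eq:AB}
|A_k|\ge p/5\quad\text{and}\quad|B_k|\ge p/13.
\end{equation}
Note that $0<\fr{kc}\le1/100$ for all $c\in C$. So if $x$ lies in $C+C$, in $B_k+B_k$ or in
$A_k+A_k$, then $\fr{kx}$ lies in $(0,1/50]$, in $[1/25,1/5]$ or in $[1/4,3/4]$ respectively.
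Hence for every $k\in\K$
\begin{equation}\label{eq:disj}
\text{$C+C$, $A_k+A_k$ and $B_k+B_k$ are pairwise disjoint modulo $p$.}
\end{equation}
Let $W:=(p\Z)^2\cap[n/100,99n/100]^2$, so that $|W|\le(n/p)^2$. Independently for each $c\in C$ we
make the following random choices.
\begin{itemize}
\item[(i)] Choose $k_c\in\K$ uniformly at random.
\item[(ii)] Each element of $A_{k_c}$ is represented by four integers in $[-2p,2p)$. Choose one of
them uniformly at random, independently for different elements. Let $A^*_c$ be the set of
chosen integers.
\item[(iii)] Independently of (i) and (ii), choose $s_c\in W$ uniformly at random.
\end{itemize}
For $a\in A^*_c$ and $b\in B_{k_c}$ define
\begin{equation}\label{eq:u}
u(c,a,b):=s_c+\bar P(c)+pP(a)+p^2\bar P(b).
\end{equation}
Note that the term $P(a)$ is not reduced modulo~$p$. So for fixed $c$ and~$b$ these points lie on a
parabola in the real plane. We call
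$$
S_c:=\{u(c,a,b):a\in A_c^*,\ b\in B_{k_c}\}
$$
a \emph{block}, and we put $S:=\bigcup_{c\in C}S_c$.

Write $\|\cdot\|$ for the maximum norm. By~(\ref{eq:Q}) we have $\|P(a)\|\le6p^2$ whenever
$|a|\le 2p$. Thus
\begin{equation}\label{eq:diam}
\|u(c,a,b)-s_c\|\le p+6p^3+p^3\stackrel{(\ref{eq:p})}{<}n/100,
\end{equation}
and so $S\subseteq[n]^2$.

\subsection{Excluding collinear triples}\label{sec:triples}
We now show that $S$ is a no-three-in-line set for every outcome of the random choices.
Given a nonzero vector $v\in\Z^2$, write $v=p^iv'$, where $i\ge0$, $v'\in\Z^2$ and
$v'\not\equiv(0,0)$. We say that $v$ has \emph{label} $j\in\F$ if $v'\equiv\lambda(Q,j)$ for some
$\lambda\in\F$. Since $Q\not\equiv0$, a vector has at most one label. Multiplying a vector by a
nonzero integer does not affect its label. So if two labelled vectors are parallel, then their
labels are equal.

Our argument rests on the identity
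\begin{equation}\label{eq:chord}
P(a)-P(a')=(a-a')(Q,a+a').
\end{equation}
Consider two different index triples $(c,a,b)$ and $(c',a',b')$. By~(\ref{eq:u})
and~(\ref{eq:chord}), the vector $u(c,a,b)-u(c',a',b')$ is nonzero and its label is
\begin{equation}\label{eq:labels}
\begin{cases}
c+c'&\text{if }c\ne c',\\
a+a'&\text{if }c=c'\text{ and }a\ne a',\\
b+b'&\text{if }c=c',\ a=a'\text{ and }b\ne b'.
\end{cases}
\end{equation}
(Here we used that $s_c\equiv s_{c'}\equiv(0,0)$, and that distinct elements of $C$ are
incongruent, as are distinct elements of~$A^*_c$.) In particular, different index triples give
different points. Therefore
\begin{equation}\label{eq:sizeS}
|S|\stackrel{(\ref{eq:AB})}{\ge}\frac{hp^2}{65}
\stackrel{(\ref{eq:h})}{\ge}\frac{mp^3}{65\cdot501n}
\stackrel{(\ref{eq:p})}{\ge}10^{-9}m.
\end{equation}

Suppose that $u_1,u_2,u_3\in S$ are distinct and collinear. Then their three differences have the
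same label. Consider the first position in which their index triples do not all agree, and let
$x_1,x_2,x_3$ be the entries in this position. If these entries are distinct, then
by~(\ref{eq:labels}) the vectors $u_1-u_2$ and $u_1-u_3$ have the labels $x_1+x_2$ and $x_1+x_3$.
These are different, a contradiction. So we may assume that $x_1=x_2\ne x_3$. Then $u_1$ and~$u_2$
lie in the same block~$S_c$, and their index triples first differ in a later position.
By~(\ref{eq:labels}), the labels of $u_1-u_2$ and $u_1-u_3$ now lie in two different sets among
$C+C$, $A_{k_c}+A_{k_c}$ and $B_{k_c}+B_{k_c}$. This contradicts~(\ref{eq:disj}).

\subsection{Reserving at most $m/2$ columns}\label{sec:reserve}
We call the column $\{x\}\times[n]$ \emph{reserved} if $x\equiv Q\zeta$ for some integer $\zeta$
with $|\zeta|\le101h$. The number of reserved columns is at most
$$
(202h+1)\lceil n/p\rceil\le 250hn/p\stackrel{(\ref{eq:h})}{\le}m/2.
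$$
The first coordinate of $u(c,a,b)$ is congruent to~$Qc$. So $S$ is contained in the reserved columns.

In Section~\ref{sec:cover} we will prove that every point $z\in[n]^2$ outside the reserved columns
satisfies
\begin{equation}\label{eq:aim}
\prob(z\text{ lies on no secant of }S)\le n^{-3}.
\end{equation}
This implies Theorem~\ref{thmmain}. Indeed, by a union bound there is an outcome in which all such
points lie on secants of~$S$. Fix this outcome, and extend $S$ arbitrarily to a maximal
no-three-in-line set $S^*\subseteq[n]^2$. No point outside the reserved columns can belong
to~$S^*$, and each reserved column contains at most two points of~$S^*$. So $|S^*|\le m$, while
$|S^*|\ge10^{-9}m$ by~(\ref{eq:sizeS}).

\section{Covering the points outside the reserved columns}\label{sec:cover}

It remains to prove~(\ref{eq:aim}). So fix a point $z=(x,y)\in[n]^2$ whose column is not reserved.
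Then $x\equiv Q\zeta$ for an integer $\zeta$ with
\begin{equation}\label{eq:zeta}
101h<\zeta<p-101h.
\end{equation}
In particular, no element of $C$ is congruent to~$\zeta$. Let $\kappa\in\F$ be the residue of
$\zeta^2-y$, and define $g:\F\setminus\{\zeta\}\to\F$ by
$$
g(c):=\frac{c^2-y}{c-\zeta}=c+\zeta+\frac{\kappa}{c-\zeta}.
$$
Thus for all $c\in C$ we have
\begin{equation}\label{eq:see}
P(c)-z\equiv(c-\zeta)(Q,g(c)).
\end{equation}

We will only use lines which run from $z$ towards the middle of the grid. So let $\sigma_1:=1$ if
$x\le n/2$ and $\sigma_1:=-1$ otherwise. Define $\sigma_2$ in the same way using~$y$, and put
$\sigma:=\sigma_1\sigma_2$. Let
$$
J:=\{j\in\Z:\ p+100h\le\sigma j\le2p-100h\}.
$$
The elements of $J$ are pairwise incongruent. We say that $c\in C$ is \emph{useful} if $g(c)$ is
the residue of an element of~$J$, and in this case we denote that element by~$j_c$. Note that these
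definitions do not depend on the random choices.

\subsection{Estimating the probability that a block covers $z$}\label{sec:one}
Our first aim is to show that every useful $c$ satisfies
\begin{equation}\label{eq:one}
\prob(z\text{ lies on a secant of }S_c)\ge\frac{\gcd(j_c,Q)}{10^{10}\,p\ln n}.
\end{equation}
Fix a useful~$c$, and write $j:=j_c$ and $D:=\gcd(j,Q)$. We expose the choices (i)--(iii) for the
block~$S_c$ in turn.

Let $\eta$ be the distance from $j/p$ to the nearest integer. Since $j\in J$, we have
$100h/p\le\eta\le1/2$. Let $k$ be the smallest element of $\{1,2,4,\dots\}$ with $k\eta\ge1/3$.
Then $k\eta<2/3$. This implies that $k\in\K$ and that $\theta:=\fr{kj}$ lies in $[1/3,2/3]$.
Moreover,
\begin{equation}\label{eq:type}
\prob(k_c=k)\ge1/\ln n.
\end{equation}
From now on we condition on the event that $k_c=k$.

If $\alpha\in\F$ is such that $\fr{k\alpha}$ lies in
$[1/8,3/8]\cap[\theta-3/8,\theta-1/8]$, then both $\alpha$ and $j-\alpha$ lie in~$A_k$. This
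interval has length $1/4-|\theta-1/2|\ge1/12$. So there are at least $p/12-1$ such~$\alpha$, and at
most one of them satisfies $2\alpha\equiv j$. Hence $A_k$ contains at least $p/25$ unordered pairs
$\{\alpha,\alpha'\}$ of distinct elements with $\alpha+\alpha'\equiv j$.

Given such a pair, let $a$ be the representative of $\alpha$ with $0\le\sigma a<p$, and let
$a':=j-a$. Then $a'$ represents~$\alpha'$, and $0<\sigma a'<2p$. So $A^*_c$ contains both $a$
and~$a'$ with probability~$1/16$. If it does, then by~(\ref{eq:chord}) we have for every $b\in B_k$
that
$$
u(c,a,b)-u(c,a',b)=p(a-a')(Q,j).
$$
This is an equality in~$\Z^2$, and not just a congruence. Let $X$ be the number of secants of $S_c$
which arise in this way. Different pairs of points give different secants, since $S_c$ has no three
collinear points. Thus $X$ does not depend on~$s_c$, and
\begin{equation}\label{eq:EX}
\mathbb{E}(X\mid k_c=k)\ge\frac{p}{25}\cdot\frac1{16}\cdot|B_k|
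\stackrel{(\ref{eq:AB})}{\ge}\frac{p^2}{5200}.
\end{equation}

Now fix $A^*_c$ as well, so that only $s_c$ is random. Consider one of these $X$ secants. It is
parallel to $(Q,j)$ and passes through a point $s_c+u_0$ of~$S_c$. Here $u_0$ is a fixed vector with
$u_0\equiv P(c)$, and $\|u_0\|<n/100$ by~(\ref{eq:diam}). Let
$$
v:=\sigma_1(Q,j)/D\in\Z^2.
$$
The two coordinates of $v$ have the signs $\sigma_1$ and~$\sigma_2$. Consider the integers $t$ with
\begin{equation}\label{eq:t}
\frac n8\le\frac{tQ}{D}\le\frac{3n}8\quad\text{and}\quad t\equiv\sigma_1D(c-\zeta).
\end{equation}
There are at least $nD/(4Qp)-1\ge nD/(8Qp)$ of them. Let $t$ be one of these integers.
By~(\ref{eq:Q}) we have $1/3\le|j|/Q\le1$, and so both coordinates of $tv$ have absolute value
between $n/24$ and $3n/8$. By the choice of $\sigma_1$ and~$\sigma_2$ it follows that
$$
z+tv\in[n/24,23n/24]^2.
$$
Furthermore, (\ref{eq:see}) and~(\ref{eq:t}) show that $z+tv\equiv P(c)\equiv u_0$. Hence
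$z+tv-u_0\in W$. If $s_c$ takes this value, then our secant contains $z+tv$ and is parallel to~$v$,
so it contains~$z$. Therefore the probability that this secant contains $z$ is at least
\begin{equation}\label{eq:hit}
\frac{nD}{8Qp}\cdot\frac1{|W|}\ge\frac{Dp}{8Qn}\stackrel{(\ref{eq:Q})}{\ge}\frac{D}{24n}.
\end{equation}
The $X$ secants are distinct and parallel, so at most one of them contains~$z$. Thus their
probabilities add up. Combining (\ref{eq:type}), (\ref{eq:EX}) and~(\ref{eq:hit}), we obtain
$$
\prob(z\text{ lies on a secant of }S_c)\ge\frac1{\ln n}\cdot\frac{p^2}{5200}\cdot\frac{D}{24n}
\stackrel{(\ref{eq:p})}{\ge}\frac{D}{10^{10}\,p\ln n},
$$
which is~(\ref{eq:one}).

\subsection{Estimating the number of useful blocks}\label{sec:count}
For $d\in\D$ let $N_d$ be the number of useful $c\in C$ for which $d$ divides~$j_c$. We claim that
\begin{equation}\label{eq:Nd}
N_d\ge\frac{h}{3d}.
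\end{equation}

Suppose first that $\kappa=0$, so that $g(c)=c+\zeta$. By~(\ref{eq:zeta}) we have
$100h<c+\zeta<p-100h$ for all $c\in C$. So every $c\in C$ is useful, with $j_c=c+\zeta+p$ if
$\sigma=1$ and $j_c=c+\zeta-2p$ if $\sigma=-1$. Thus the $j_c$ are $h$ consecutive integers. Hence
$N_d\ge h/d-1$, and (\ref{eq:Nd}) follows from~(\ref{eq:hd}).

So we may assume that $\kappa\ne0$. Write $\psi(w):=e^{2\pi iw/p}$ for $w\in\F$. We will use Weil's
bound~\cite{Weil}, which states that for all $(\alpha,\beta)\in\F^2\setminus\{(0,0)\}$
\begin{equation}\label{eq:weil}
\Bigl|\sum_{w\in\F\setminus\{0\}}\psi(\alpha w+\beta/w)\Bigr|\le2\sqrt p.
\end{equation}
For $Y\subseteq\F$ and $r\in\F$ put $\widehat Y(r):=p^{-1}\sum_{w\in Y}\psi(-rw)$. So the indicator
function of $Y$ is $w\mapsto\sum_r\widehat Y(r)\psi(rw)$. Suppose that $Y$ is an arithmetic
progression with common difference $\delta\ne0$. If $r\delta\equiv\pm\ell$ with
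$1\le\ell\le(p-1)/2$, then summing a geometric series gives $|\widehat Y(r)|\le1/(2\ell)$. Hence
\begin{equation}\label{eq:l1}
\sum_{r\in\F}|\widehat Y(r)|\le1+\sum_{\ell=1}^{(p-1)/2}\frac1\ell\le2\ln p.
\end{equation}

Let $J_d\subseteq\F$ be the set of residues of those elements of $J$ which are divisible by~$d$.
Both $C$ and $J_d$ are arithmetic progressions in~$\F$, and
$$
|J_d|\ge\frac{p-200h}{d}-1\stackrel{(\ref{eq:h})}{\ge}\frac{p}{2d}.
$$
Now $N_d$ is the number of $c\in\F\setminus\{\zeta\}$ with $c\in C$ and $g(c)\in J_d$. So
$$
N_d=\sum_{r,r'\in\F}\widehat C(r)\widehat{J_d}(r')\sum_{c\in\F\setminus\{\zeta\}}\psi(rc+r'g(c)).
$$
The term with $r=r'=0$ equals $(p-1)h|J_d|/p^2$. In the other terms we substitute $w=c-\zeta$.
The inner sum then becomes
$$
\psi((r+2r')\zeta)\sum_{w\in\F\setminus\{0\}}\psi\bigl((r+r')w+r'\kappa/w\bigr).
$$
As $\kappa\ne0$ and $(r,r')\ne(0,0)$, we have $(r+r',r'\kappa)\ne(0,0)$. So (\ref{eq:weil})
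and~(\ref{eq:l1}) imply that
$$
N_d\ge\frac{p-1}{p}\cdot\frac{h}{2d}-8\sqrt p\,(\ln p)^2\stackrel{(\ref{eq:hd})}{\ge}\frac{h}{3d}.
$$
This proves~(\ref{eq:Nd}).

\subsection{Combining the blocks}\label{sec:combine}
Every positive integer is the sum of $\varphi(d)$ over its positive divisors~$d$. Since all the
elements of $\D$ divide~$Q$, this gives
$$
\sum_{c\text{ useful}}\gcd(j_c,Q)\ge\sum_{d\in\D}\varphi(d)N_d
\stackrel{(\ref{eq:Nd})}{\ge}\frac h3\sum_{d\in\D}\frac{\varphi(d)}{d}
\stackrel{(\ref{eq:phi})}{\ge}\frac{2^{\omega}h}{6\ln n}.
$$
Let $\mu:=\sum_{c\in C}\prob(z\text{ lies on a secant of }S_c)$. Then
$$
\mu\stackrel{(\ref{eq:one})}{\ge}\frac{2^\omega h}{6\cdot10^{10}\,p(\ln n)^2}
\stackrel{(\ref{eq:h})}{\ge}\frac{2^\omega m}{10^{14}\,n(\ln n)^2}
\stackrel{(\ref{eq:gain})}{\ge}3\ln n.
$$
The blocks are independent. So the probability that none of them has a secant through $z$ is at
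most $e^{-\mu}\le n^{-3}$. This proves~(\ref{eq:aim}), and hence Theorem~\ref{thmmain}.

\section{Proof of Theorem~\ref{thmpar}}\label{sec:parabola}

If $|T|\le4$, then the secants of $T$ contain at most $2|T|n$ grid points. So we may assume that
$|T|\ge5$. No three points of a parabola are collinear, and so any five points of~$T$ determine it
uniquely among all conics. By Cramer's rule it has an equation $F=0$, where $F$ is a quadratic
polynomial whose coefficients are integers of absolute value~$n^{O(1)}$. Since the conic is a
parabola, we can write
$$
F(u)=\alpha L(u)^2+M(u)+\beta.
$$
Here $\alpha\ne0$ and $\beta$ are integers, and $L$ and $M$ are linearly independent linear forms
with integer coefficients. Let $\Delta$ be the absolute value of the determinant of these two forms.
Thus $1\le\Delta\le n^{O(1)}$.

Consider distinct points $u,u'\in T$, and let $v$ be an integer vector with coprime coordinates
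which is parallel to $u-u'$. Then $\|v\|\le n$, and the equation $F(u)=F(u')$ gives
$$
\alpha L(v)L(u+u')+M(v)=0.
$$
Since $L$ and $M$ do not both vanish at~$v$, it follows that $L(v)\ne0$ and that $L(v)$ divides
$M(v)$. We choose the sign of $v$ so that $L(v)>0$. Both coordinates of $\Delta v$ are integer
linear combinations of $L(v)$ and $M(v)$, and so they are divisible by~$L(v)$. Hence $L(v)$
divides~$\Delta$.

Let $V$ be the set of all vectors $v$ which arise in this way, and let $\tau(\Delta)$ be the number
of positive divisors of~$\Delta$. We have shown that $V$ is contained in a union of $\tau(\Delta)$
lines. For each $i\ge0$, a line contains at most $3\cdot2^i$ integer points of norm at most~$2^i$.
So splitting $V$ into the ranges $2^{i-1}<\|v\|\le2^i$ yields
$$
\sum_{v\in V}\frac1{\|v\|}\le6(\log_2n+2)\,\tau(\Delta).
$$
For each $v\in V$ at most $|T|/2$ secants of $T$ are parallel to~$v$, and each of them contains at
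most $1+n/\|v\|\le2n/\|v\|$ grid points. So altogether the secants of $T$ contain at most
$6(\log_2n+2)\,\tau(\Delta)\,|T|\,n$ grid points. Finally, the divisor bound
$\tau(N)\le2^{(1+o(1))\ln N/\ln\ln N}$ (see~\cite[Theorem~317]{HW}) shows that
$\tau(\Delta)\le n^{O(1/\ln\ln n)}$. Theorem~\ref{thmpar} follows.

\begin{thebibliography}{99}

\bibitem{AHK} M.A.~Adena, D.A.~Holton and P.A.~Kelly, Some thoughts on the no-three-in-line
problem, in \emph{Combinatorial Mathematics}, Lecture Notes in Math.~403, Springer, 1974, 6--17.

\bibitem{AEH} O.~Aichholzer, D.~Eppstein and E.-M.~Hainzl, Geometric dominating sets -- a minimum
version of the No-Three-In-Line Problem, \emph{Comput.\ Geom.}~\textbf{108} (2023), 101913.

\bibitem{Alon} N.~Alon, Economical coverings of sets of lattice points,
\emph{Geom.\ Funct.\ Anal.}~\textbf{1} (1991), 225--230.

\bibitem{CPSW} A.S.~Cooper, O.~Pikhurko, J.R.~Schmitt and G.S.~Warrington, Martin Gardner's minimum
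no-3-in-a-line problem, \emph{Amer.\ Math.\ Monthly}~\textbf{121} (2014), 213--221.

\bibitem{Erd} P.~Erd\H{o}s, On sets of distances of $n$ points,
\emph{Amer.\ Math.\ Monthly}~\textbf{53} (1946), 248--250.

\bibitem{Gard} M.~Gardner, Mathematical Games, \emph{Scientific American}~\textbf{235}
(October 1976).

\bibitem{HJSW} R.R.~Hall, T.H.~Jackson, A.~Sudbery and K.~Wild, Some advances in the
no-three-in-line problem, \emph{J.~Combin.\ Theory Ser.~A}~\textbf{18} (1975), 336--341.

\bibitem{HW} G.H.~Hardy and E.M.~Wright, \emph{An Introduction to the Theory of Numbers},
6th edition, Oxford University Press, 2008.

\bibitem{KV} J.H.~Kim and V.H.~Vu, Small complete arcs in projective planes,
\emph{Combinatorica}~\textbf{23} (2003), 311--363.

\bibitem{Prel} T.~Prellberg, A discrete wavefront construction for the no-three-in-line problem,
arXiv:2612.12629 (2026).

\bibitem{Roth} K.F.~Roth, On a problem of Heilbronn, \emph{J.~London Math.\ Soc.}~\textbf{26}
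(1951), 198--204.

\bibitem{Sz} T.~Sz\H{o}nyi, Some applications of algebraic curves in finite geometry and
combinatorics, in \emph{Surveys in Combinatorics 1997}, London Math.\ Soc.\ Lecture Note Ser.~241,
Cambridge University Press, 1997, 197--236.

\bibitem{Weil} A.~Weil, On some exponential sums, \emph{Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.}~\textbf{34}
(1948), 204--207.

\bibitem{ZZWK} L.~Zhang, X.~Zhuang, T.~Wang and N.~Kaplan, Geometry-aware MCTS for extremal
problems in combinatorial geometry, arXiv:2606.26399 (2026).

\end{thebibliography}

\end{document}
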